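\documentclass[12pt]{article}
\usepackage{palatino,amsmath,amsfonts,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{{\bf E}}
\newcommand{\pr}{{\bf P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{The accuracy of Barvinok's permanent estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared determinant of a Gaussian matrix with variances $a_{ij}$ is an
unbiased estimator of the permanent of $(a_{ij})$. We show that if the doubly
stochastic scaling of $(a_{ij})$ has entries at most $\eps$, then one sample
is correct up to a factor $\exp(O(\eps n\log(e/\eps)))$, and that this is
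optimal. For matrices with comparable entries and for dense regular graphs the
factor is polynomial in $n$. We also characterize the matrices for which it is
subexponential. The proof follows the conditional variance of the determinant
through a scheme of P\'olya urn type, and applies to mixed discriminants as
well.
\end{abstract}

\section{Introduction}

The permanent and the determinant are sums of the same $n!$ products, but only
the determinant is easy to compute. Randomness provides a link between them.
Let $A=(a_{ij})$ be a nonnegative $n\times n$ matrix, and let
$X=(\sqrt{a_{ij}}\,\xi_{ij})$, where the $\xi_{ij}$ are independent with mean
zero and variance one. Then
$$
\ev (\det X)^2=\per A .
$$
With random signs this is the {\bf Godsil--Gutman estimator}, see \cite{GG}.
With standard real Gaussians it is {\bf Barvinok's estimator}. One sample costs
one determinant, much less than the Markov chain algorithm of \cite{JSV}.

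The difficulty is that a typical sample can be far below the mean.
\cite{B99} proved that in the Gaussian case it is too small by at most an
exponential factor, and the identity matrix shows that this can happen. For the
all-ones matrix, on the other hand, the factor is only a power of $n$. The
problem is to decide what happens in between, and in particular whether the
error remains polynomial when the entries of $A$ are merely comparable. For
entries in a fixed interval $[1,K]$, the following bounds on the typical size
of $|\log((\det X)^2/\per A)|$ have been obtained:
$$
\begin{array}{ll}
o(n) & \mbox{by \cite{FRZ}},\\
n^{2/3+o(1)} & \mbox{by \cite{CV}, also for signs},\\
n^{1/2+o(1)} & \mbox{by \cite{RZ}}.
\end{array}
$$
The last result also covers a class of dense expanders, called broadly
connected graphs. Recently \cite{HS} obtained $o(n)$ for all doubly stochastic
matrices whose largest entry tends to zero. Local laws for comparable
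variances, such as that of \cite{AEK}, lose factors $n^{o(1)}$, and so do not
reach the order $\log n$ seen for the all-ones matrix.

In this paper we find the correct order. Suppose that $\per A>0$. Entries which
occur in no nonzero term of the permanent affect neither $\per A$ nor $\det X$,
so we set them to zero. By \cite{SK}, the rows and columns can then be
multiplied by positive numbers to give a unique doubly stochastic matrix
$S=(s_{ij})$, the {\bf scaling} of $A$. The ratio $(\det X)^2/\per A$ is the
same for $A$ and $S$.

\begin{theorem}\label{t:main}
Let $1/n\le\eps\le1$, and suppose that at most $\eps n$ rows of $S$ contain an
entry larger than $\eps$. Put $h=\eps n\log(e/\eps)$. Then Barvinok's estimator
satisfies
$$
\pr\left(\left|\log\frac{(\det X)^2}{\per A}\right|>C(h+y)\right)\le 3e^{-y}
\qquad\mbox{for all } y\ge0,
$$
where $C$ is an absolute constant.
\end{theorem}

No lower bound on the entries and no connectivity is assumed. Block diagonal
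matrices show that the order $h$ cannot be improved, see Section
\ref{s:blocks}. When $\eps$ is of order $1/n$ we get the following.

\begin{corollary}\label{c:poly}
Let $n\ge2$. Suppose that $A$ has entries in $[1,K]$, or is the biadjacency
matrix of a regular bipartite graph of degree at least $n/K$, or of a
$(\delta,\eta)$-broadly connected graph. Then with probability at least $1-3/n$
Barvinok's estimator is within a factor $n^C$ of $\per A$. Here $C$ depends
only on $K$, or on $\delta$ and $\eta$.
\end{corollary}

We can also say exactly when the error is subexponential.

\begin{theorem}\label{t:iff}
For any sequence of nonnegative $n\times n$ matrices with positive permanent,
Barvinok's estimator satisfies
$$
\frac1n\log\frac{(\det X)^2}{\per A}\to0 \mbox{ in probability}
\qquad\mbox{if and only if}\qquad \frac1n\sum_{i,j}s_{ij}^2\to0 .
$$
\end{theorem}

\bigskip
{\bf Random signs.} With discrete entries the determinant can vanish, and we
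treat only matrices with comparable entries, the class studied by \cite{CV}.

\begin{theorem}\label{t:signs}
For every $K$ there is $C$ such that, for matrices with entries in $[1,K]$, the
Godsil--Gutman estimator is within a factor $n^C$ of $\per A$ with probability
tending to one, uniformly in $A$.
\end{theorem}

\bigskip
{\bf Mixed discriminants.} Our proof allows correlations within each row. Let
$X$ have rows $x_i=L_i\xi_i$, where the $L_i$ are deterministic real
$n\times n$ matrices and $\xi_i=(\xi_{i1},\ldots,\xi_{in})$. Put
$Q_i=L_iL_i^T$. Then $\ev(\det X)^2$ is the mixed discriminant
$D=D(Q_1,\ldots,Q_n)$, the coefficient of $t_1\cdots t_n$ in
$\det(\sum t_iQ_i)$. The tuple $(Q_i)$ is called doubly stochastic if
$\sum Q_i=I$ and $\tr Q_i=1$ for all $i$. Permanents correspond to
$Q_i=\diag(s_{i1},\ldots,s_{in})$.

\begin{theorem}\label{t:mixed}
Let $(Q_i)$ be doubly stochastic, let $1/n\le\eps\le1$, and suppose that
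$\|Q_i\|>\eps$ for at most $\eps n$ indices. Let $h=\eps n\log(e/\eps)$. The
following hold with $C$ depending only on $\beta$.
\begin{enumerate}
\item[(i)] If every $\xi_{ij}$ has density at most $\beta$ and
$\ev\xi_{ij}^8\le\beta$, then for all $y\ge0$
$$
\pr\left((\det X)^2<e^{-C(h+y)}D\right)\le2e^{-y}.
$$
\item[(ii)] If $\ev\xi_{ij}^4\le\beta$ for all $i,j$, then
$\ev(\det X)^4\le e^{Ch}D^2$.
\end{enumerate}
\end{theorem}

By (ii), when $\eps=O(1/n)$ the average of $n^{O(1)}\delta^{-2}$ samples gives
$D$ with relative error $\delta$, with probability at least $3/4$. This is a polynomial time randomized
approximation scheme for such mixed discriminants, and it covers all tuples with
$I\le Q_i\le KI$. For those tuples \cite{B16} gave an approximation within a
polynomial factor. For permanents, \cite{FJ} proved a polynomial variance bound
for a complex version of the estimator when all degrees exceed $(1/2+\alpha)n$.
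The fourth moment bound of \cite{HS} has $n/\log(1/\eps)$ in place of $h$.

\bigskip
{\bf An urn scheme for the variance.} Our plan comes from \cite{KV}. They build
the characteristic polynomial of a Ginibre matrix one row at a time. Given the
past it is Gaussian, and its random covariance evolves like the proportions in
P\'olya's urn. They bound the steps of this urn in terms of the urn itself, and
then close the resulting recursive inequality.

We do the same for $\det X$, which given all rows but one is a Gaussian with a
random variance. There is now no rotation invariance, and hence no Hessenberg
form. What remains is a martingale $M_m$, the conditional second moment when
$m$ rows are still hidden. Each step multiplies it by a quadratic form of mean
one in the new row. We construct a supermartingale $U_m\ge M_m$, and show that
some hidden row always gives a step of relative variance
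$$
O\left(\frac{\eps n}{m}+\frac{\log^2(U_m/M_m)}{m^2}\right).
$$
Thus the urn can take a large step only if it has already lost a great deal.
Summing the first term gives $h$, and the second term can be absorbed.

\section{The recursion for the conditional variance}\label{s:rec}

In this section the $Q_i$ need not be doubly stochastic. The mixed discriminant
is symmetric and multilinear, and
$$
D(v_1v_1^T,\ldots,v_nv_n^T)=\det(v_1,\ldots,v_n)^2 .
$$
It is therefore nonnegative and increasing on positive semidefinite matrices,
and it vanishes if two arguments are multiples of the same matrix $vv^T$.

We reveal the rows of $X$ one by one. At stage $m=n,n-1,\ldots,0$ there is a
set $R_m$ of $m$ hidden rows, and $\F_m$ is the information revealed so far.
The choice of the next row may depend on $\F_m$; by independence, the hidden
rows keep their original joint law. For matrices $(B_i)_{i\in R_m}$, write
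$D_m[B_i]$ for the mixed discriminant whose $i$th argument is $B_i$ if
$i\in R_m$, and $x_ix_i^T$ otherwise. Then
$$
M_m:=\ev[(\det X)^2\,|\,\F_m]=D_m[Q_i],\qquad M_n=D,\qquad M_0=(\det X)^2 .
$$
Suppose that $M_m>0$ and $i\in R_m$. If we replace the single argument $Q_i$ by
$L_iuu^TL_i^T$, we get a nonnegative quadratic form in $u$, which we write as
$M_m\,u^T\Sigma_iu$. The matrix $\Sigma_i$ is $\F_m$-measurable, and
$\tr\Sigma_i=1$ by linearity. If row $i$ is revealed next, then
\begin{equation}\label{e:rec}
M_{m-1}=M_m\;\xi_i^T\Sigma_i\xi_i .
\end{equation}
The eigenvalues of $\Sigma_i$ play the role of the proportions of the colors in
the urn. We will detect large proportions by changing the covariances of the
hidden rows.

\begin{lemma}\label{l:jensen}
For each $i\in R_m$ let $(u_{ij})_{j\le n}$ be an orthonormal basis of $\RR^n$,
and put $v_{ij}=L_iu_{ij}$ and $\sigma_{ij}=u_{ij}^T\Sigma_iu_{ij}$. For any
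weights $w_{ij}\ge0$, with the convention $0^0=1$,
$$
D_m\Big[\sum_jw_{ij}v_{ij}v_{ij}^T\Big]\ge M_m\prod_{i,j}w_{ij}^{\sigma_{ij}} .
$$
\end{lemma}

\begin{proof}
Since $Q_i=\sum_jv_{ij}v_{ij}^T$, the numbers
$p(f)=D_m[v_{if(i)}v_{if(i)}^T]/M_m$ form a probability distribution on maps
$f:R_m\to\{1,\ldots,n\}$. Under $p$, the event $f(i)=j$ has probability
$\sigma_{ij}$. The left side of the claim equals
$M_m\sum_fp(f)\prod_iw_{if(i)}$, and we apply Jensen's inequality.
\end{proof}

The size of the step \eqref{e:rec} is measured by $\tr\Sigma_i^2$. By the
standard moment bound for quadratic forms (Lemma B.26 of \cite{BS}), for
symmetric $\Sigma$ and $p=2,4$,
\begin{equation}\label{e:qf}
\ev|\xi_i^T\Sigma\xi_i-\tr\Sigma|^p\le C(\tr\Sigma^2)^{p/2},
\end{equation}
where $C$ depends only on a bound for the moments $\ev\xi_{ij}^{2p}$.

\begin{lemma}\label{l:neg}
Under the assumptions on $\xi_{ij}$ in Theorem \ref{t:mixed}(i), there is
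$\kappa=\kappa(\beta)\ge1$ such that every $\Sigma\ge0$ of trace one satisfies
$$
\ev(\xi_i^T\Sigma\xi_i)^{-1/8}\le\exp(\kappa\tr\Sigma^2).
$$
\end{lemma}

\begin{proof}
Let $r=\xi_i^T\Sigma\xi_i$. For a unit vector $u$, the variable
$\langle\xi_i,u\rangle$ has density at most $\sqrt2\beta$; this is due to
Rogozin and Ball, see \cite{RV15}. As $r$ is a convex combination of squares of
such variables, convexity gives $\ev r^{-1/4}\le C$. By \eqref{e:qf} we have
$\pr(r<1/2)\le C(\tr\Sigma^2)^2$. Now take expectations in
$$
r^{-1/8}\le1-(r-1)/8+C(r-1)^2+r^{-1/8}{\bf 1}_{r<1/2},
$$
and use Cauchy--Schwarz for the last term.
\end{proof}

\section{An urn with feedback -- theorem and examples}

The next theorem isolates the probabilistic part of the argument. As before,
time runs from $m=n$ down to $m=0$.

\begin{theorem}[Urn with feedback]\label{t:urn}
Let $H,\kappa\ge1$, and let $v_m\ge0$ be numbers with $\sum v_m\le H$. Let
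$M_m>0$, $U_m\ge0$ and $V_m\in[0,1]$ be adapted to
$\F_n\subset\cdots\subset\F_0$. Assume that $M_n=1$, that $U$ is a
supermartingale with $U_n\le e^H$, and that
\begin{align}
&\ev[(M_{m-1}/M_m)^{-1/8}\,|\,\F_m]\le e^{\kappa V_m}
&&\mbox{for } m\ge1,\label{e:u1}\\
&M_m\le U_m\quad\mbox{and}\quad
V_m\le v_m+\frac{4\log^2(U_m/M_m)}{m^2}
&&\mbox{for } m\ge H.\label{e:u2}
\end{align}
Then $\pr(M_0<e^{-C(H+y)})\le2e^{-y}$ for all $y\ge0$, where $C=C(\kappa)$.
\end{theorem}

We first look at two cases in which the steps are small for a direct reason,
so that the feedback term in \eqref{e:u2} is not needed.

\subsection{Example: constant blocks}\label{s:blocks}

Take Gaussian entries, and let $A$ be the $d\times d$ all-ones matrix. Then
$m\Sigma_i$ is the projection onto the orthogonal complement of the revealed
rows. So \eqref{e:rec} gives the classical factorization
$M_0/M_d=\prod_{m\le d}\chi_m^2/m$, with independent factors. The logarithm of
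the $m$th factor has mean $(\Gamma'/\Gamma)(m/2)-\log(m/2)\le-1/m$ and variance
$O(1/m)$.

Now let $A$ be block diagonal with $n/d$ such blocks, so that $\eps=1/d$. Then
$\log((\det X)^2/\per A)$ has mean at most $-h/2$ and variance $O(h)$. Since
$h\ge\log n$, it is below $-h/4$ with probability tending to one. Thus the
order of the error in Theorem \ref{t:main} is optimal.

\subsection{Example: comparable entries and random signs}

\begin{proof}[Proof of Theorem \ref{t:signs}]
Work with $L_i=\diag(\sqrt{a_{i1}},\ldots,\sqrt{a_{in}})$, so that
$I\le Q_i\le KI$. Fix a stage with $M_m>0$ and a unit vector $v$. For
$l\in R_m$, let $F_l$ be $D_m[Q_i]$ with the argument $Q_l$ replaced by $vv^T$.
Write each hidden $Q_i$ as $(Q_i-vv^T)+vv^T$ and expand. Terms containing
$vv^T$ twice vanish, so
$$
M_m=D_m[Q_i-vv^T]+\sum_{l\in R_m}F_l\ge\sum_{l\in R_m}F_l .
$$
Since $Q_l\le KQ_i$, symmetry and monotonicity give $F_i\le KF_l$. Hence
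$F_i\le KM_m/m$, and so $\tr\Sigma_i^2\le\|\Sigma_i\|\le K^2/m$.

Reveal the rows in a fixed order. Let $r_m=M_{m-1}/M_m$, with $r_m=1$ if
$M_m=0$, and let $k=\lfloor\sqrt{\log n}\rfloor$. By \eqref{e:qf},
$\pr(r_m<1/2)\le C/m^2$. So with probability $1-O(1/k)$ we have $r_m\ge1/2$ for
all $m>k$. Also,
$$
1/\max(r,1/2)\le1-(r-1)+2(r-1)^2\qquad\mbox{for } r\ge0,
$$
so \eqref{e:qf} shows that $\prod_{m>k}1/\max(r_m,1/2)$ has mean at most
$\prod_m(1+C/m)$. By Markov's inequality, $M_k\ge n^{-C}\per A$ with
probability tending to one.

For the last $k$ rows we use the weak distance bound in Section 3 of
\cite{RV08}. For a matrix with independent, centered, uniformly bounded entries
of variance at least one, it says that a given row lies within distance $\rho$
of the span of the others with probability at most $C(\rho+n^{-1/2})$. Take
$\rho=1/\log n$, and let $\vol$ be the volume spanned by the first $n-k$ rows.
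With probability tending to one, $M_0\ge\rho^{2k}\vol^2$. On the other hand,
$M_k\le D_k[KI]=K^kk!\vol^2$. So $M_0\ge n^{-o(1)}M_k$, which gives the lower
bound. The upper bound is Markov's inequality.
\end{proof}

\section{An urn with feedback -- proof}

\begin{proof}[Proof of Theorem \ref{t:urn}]
By \eqref{e:u1}, the process $M_m^{-1/8}\exp(-\kappa\sum_{j>m}V_j)$ is a
positive supermartingale started at one. Apply the maximal inequality to this
process and to $U$. Outside an event of probability at most $2e^{-y}$, for all
$m$ we have
\begin{equation}\label{e:good}
\log U_m\le H+y,\qquad -\log M_m\le8y+8\kappa\sum_{j>m}V_j .
\end{equation}
The rest of the proof is deterministic. Put
$$
G_m=\log(U_m/M_m),\qquad a=(1+8\kappa)H+9y,\qquad b=32\kappa .
$$
By \eqref{e:u2} and \eqref{e:good}, for $m\ge H$,
$$
0\le G_m\le a+b\sum_{j>m}G_j^2/j^2 .
$$
Let $k=\lceil4ab\rceil$, so that $k\ge H$. We claim that $G_m\le2a$ for
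$k\le m\le n$. Indeed, if this is known for all $j>m$, then
$G_m\le a+4a^2b/m\le2a$. Using \eqref{e:u2} for $j>k$ and $V_j\le1$ for
$j\le k$, we get
$$
\sum_{j=1}^nV_j\le k+H+16a^2/k\le C(H+y).
$$
The second inequality of \eqref{e:good}, at $m=0$, finishes the proof.
\end{proof}

\section{Analysis of doubly stochastic ensembles}

We now construct the supermartingale $U$ and verify \eqref{e:u2}. Let $\vol_m$
be the volume spanned by the rows revealed up to stage $m$, and let $W$ be
their orthogonal complement. For a positive definite matrix $T$, let $T_W$ be
its compression to $W$, and set
$$
Z_m(T)=\vol_m^2\,\det T_W .
$$
Then $Z_n(T)=\det T$ and $Z_0(T)=(\det X)^2$. The following estimate holds for
arbitrary covariances. It is a counterpart, in the opposite direction, of the
one-variable step in the proof of the van der Waerden bound by \cite{G08}.

\begin{lemma}\label{l:step}
Let $T\ge tI$ with $t>0$, let $Q=LL^T$, and let $\lambda=\min(1,\|Q\|/t)$. If
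the next row $x$ satisfies $\ev[xx^T\,|\,\F_m]=Q+B$ with $B\ge0$, then
$$
\ev[Z_{m-1}(T)\,|\,\F_m]\le Z_m(T+Q)\exp\left(-1+\lambda+\frac{\tr B}{t}\right).
$$
\end{lemma}

\begin{proof}
We may assume that $\vol_m>0$. Let $Y$ equal $(T_W)^{-1}$ on $W$ and zero on
$W^\perp$, so that $0\le Y\le I/t$. Put $\Lambda=L^TYL$. For a unit vector
$u\in W$, Cramer's rule gives $\det T_{W\cap u^\perp}=(u^TYu)\det T_W$. Apply
this with $u$ in the direction of the projection of $x$ to $W$. Since
$\det(T+Q)_W=\det T_W\det(I+\Lambda)$, we get
\begin{equation}\label{e:ratio}
\frac{Z_{m-1}(T)}{Z_m(T+Q)}=\frac{x^TYx}{\det(I+\Lambda)} .
\end{equation}
The numerator has mean at most $w+b$, where $w=\tr\Lambda$ and $b=\tr B/t$. It
remains to see that for every $b\ge0$,
\begin{equation}\label{e:scalar}
\frac{w+b}{\det(I+\Lambda)}\le e^{-1+\lambda+b}.
\end{equation}
If $\lambda=1$, this follows from $\det(I+\Lambda)\ge1+w$. Otherwise
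$\|\Lambda\|\le\lambda$, and so $\det(I+\Lambda)\ge e^{w/(1+\lambda)}$. Now use
$z\le e^{z-1}$ with $z=(w+b)/(1+\lambda)$.
\end{proof}

From here on $(Q_i)$ is as in Theorem \ref{t:mixed}, and $N=\eps n\ge1$. Call
the index $i$ exceptional if $\|Q_i\|>\eps$. To apply Lemma \ref{l:step}, the
hidden rows should have some variance in every direction. This can be arranged
after a small correction.

\begin{lemma}\label{l:order}
The rows can be numbered, with the exceptional ones first, so that for some
$\Delta\ge0$ with $\tr\Delta\le2h$,
$$
\Delta+\sum_{i\le\ell}Q_i\ge\frac{3N+\ell}{6n}\,I
\qquad\mbox{for all } 0\le\ell\le n .
$$
\end{lemma}

\begin{proof}
Let $Q_*$ be the sum of the exceptional matrices. Let $Q_i'=0$ for exceptional
$i$ and $Q_i'=Q_i$ otherwise. For a uniform random permutation $\pi$, put
$P_\ell=\sum_{i\le\ell}(Q'_{\pi(i)}+Q_*/n)$ and $a=\ell/n$. Then
$\ev P_\ell=aI$. Since $\tr(Q_i')^2\le\eps$, the variance formula for sampling
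without replacement gives $\ev\tr(P_\ell-aI)^2\le\ell\eps$. The inequality
$(a/2-z)_+\le(z-a)^2/(2a)$, applied to the eigenvalues, yields
$$
\ev\tr(aI/2-P_\ell)_+\le N/2 .
$$
Let $\Delta_0$ be the sum of the matrices $(aI/2-P_\ell)_+$ over the powers of
two $\ell\in[N,n]$. Fix $\pi$ for which
$\tr\Delta_0\le(1+\log_2(1/\eps))N/2$, and put $\Delta=\Delta_0+\eps I$. Then
$\tr\Delta\le2h$, and $\Delta_0+P_\ell\ge\ell I/(2n)$ for these $\ell$.

Number the rows according to $\pi$, and then move the $r\le N$ exceptional rows
to the front. For $\ell<3N$ the claim follows from $\Delta\ge\eps I$. For
$\ell\ge3N$, choose a power of two $\ell'$ in $((\ell-r)/2,\ell-r]$. Then
$\ell'\ge\ell/3\ge N$ and $\sum_{i\le\ell}Q_i\ge P_{\ell'}$. So the left side
of the claim is at least $(\eps+\ell/(6n))I$.
\end{proof}

Fix this numbering. At stage $m$, call a hidden row $i$ {\bf allowed} if
$i>m/2$. We will only reveal allowed rows. By induction, both $R_m$ and
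$R_{m-1}$ then contain $\{1,\ldots,\lfloor m/2\rfloor\}$, and the allowed rows
are the $\lceil m/2\rceil$ hidden rows of largest index. Put
$$
T_m=\Delta+\sum_{i\in R_m}Q_i,\qquad
t_m=\frac{N+m}{12n},\qquad
\lambda_m=\frac{\eps}{t_m}=\frac{12N}{N+m}.
$$
Lemma \ref{l:order} gives $T_{m-1}\ge t_mI$. An exceptional row can be allowed
only when $m<2N$, and then $\lambda_m\ge1$. So every allowed row satisfies
$\min(1,\|Q_i\|/t_m)\le\lambda_m$. Note also that
\begin{equation}\label{e:sum}
\sum_{m=1}^n\lambda_m\le12N\log(1+1/\eps)\le12h .
\end{equation}
By Lemma \ref{l:step} with $B=0$, however the allowed rows are chosen,
$$
U_m=Z_m(T_m)\exp\Big(-m+\sum_{j=1}^m\lambda_j\Big)
$$
is a supermartingale. \cite{G06} proved that every doubly stochastic tuple has
$D\ge n!/n^n\ge e^{-n}$. Hence
\begin{equation}\label{e:start}
U_n\le\det(I+\Delta)\,e^{-n+12h}\le e^{14h}D .
\end{equation}

The next lemma is the heart of the proof. If many hidden rows had a large
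proportion of a single color, then a little extra variance in those colors
would raise $M_m$ by more than $U_m$ permits.

\begin{lemma}\label{l:feedback}
Let $m\ge2N$ and $M_m>0$. Then $M_m\le U_m$, and some allowed row $i$ satisfies
$$
\tr\Sigma_i^2\le14\lambda_m+\frac{4\log^2(U_m/M_m)}{m^2}.
$$
\end{lemma}

\begin{proof}
Condition on $\F_m$. In Lemma \ref{l:jensen}, let the $u_{ij}$ be eigenvectors
of $\Sigma_i$, so that the $\sigma_{ij}$ are its eigenvalues. Call $(i,j)$
heavy if $i$ is allowed and $\sigma_{ij}>14\lambda_m$. Put
$$
\tau_i=\sum_{j:\,(i,j)\ \rm heavy}\sigma_{ij},\qquad
B_i=7\sum_{j:\,(i,j)\ \rm heavy}v_{ij}v_{ij}^T,\qquad
\tau=\sum_i\tau_i .
$$
Lemma \ref{l:jensen}, with weight $8$ on heavy pairs and weight $1$ elsewhere,
gives
\begin{equation}\label{e:low}
D_m[Q_i+B_i]\ge8^\tau M_m .
\end{equation}
Row $i$ has at most $\tau_i/(14\lambda_m)$ heavy pairs. No allowed row is
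exceptional, so $|v_{ij}|^2\le\eps$ for each heavy pair. Thus
$\tr B_i\le\tau_it_m/2$.

The left side of \eqref{e:low} is the mean squared determinant when the hidden
rows are replaced by independent centered Gaussian vectors with covariances
$Q_i+B_i$. Reveal these vectors in decreasing order of index. Each is allowed
at its own stage. Those with $B_i\ne0$ come at stages $j>m/2$, where
$t_j\ge t_m/2$. Applying Lemma \ref{l:step} at every stage, with the matrices
$T_j$ still built from the original $Q_i$, we get
\begin{equation}\label{e:up}
D_m[Q_i+B_i]\le U_m\exp\Big(\frac2{t_m}\sum_i\tr B_i\Big)\le e^\tau U_m .
\end{equation}
Since $8>e^2$, \eqref{e:low} and \eqref{e:up} give
$0\le\tau\le\log(U_m/M_m)$. There are at least $m/2$ allowed rows, so one of
them has $\tau_i\le2\tau/m$. Finally,
$\tr\Sigma_i^2\le14\lambda_m+\tau_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixed}(i) and Theorem \ref{t:main}]
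At each stage reveal the allowed row with the smallest value of
$\tr\Sigma_i^2$, breaking ties by index, and call this value $V_m$. By
\eqref{e:rec} and Lemma \ref{l:neg}, all $M_m$ are almost surely positive and
\eqref{e:u1} holds. Apply Theorem \ref{t:urn} to $M_m/D$ and $U_m/D$, with
$v_m=14\lambda_m$ and $H=168h\ge2N$. Its other hypotheses are \eqref{e:sum},
\eqref{e:start} and Lemma \ref{l:feedback}. This proves Theorem
\ref{t:mixed}(i). The diagonal Gaussian case is the lower tail in Theorem
\ref{t:main}, and the upper tail follows from Markov's inequality.
\end{proof}

Following \cite{RZ}, a zero-one matrix is $(\delta,\eta)$-broadly connected if
every row and column has at least $\delta n$ ones, and for every set $J$ of
columns at least $\min(n,(1+\eta)|J|)$ rows have $\lfloor\delta|J|/2\rfloor$ or
more ones in $J$.

\begin{proof}[Proof of Corollary \ref{c:poly}]
By Theorem \ref{t:main} with $y=\log n$, it suffices to show that
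$s_{ij}\le C/n$, and we may assume that $n$ is large. For regular graphs this
is immediate. For entries in $[1,K]$, sum the inequality
$s_{ij}s_{kl}\le K^2s_{il}s_{kj}$ over $k$ and $l$.

In a broadly connected graph, every nonempty proper set of columns has more
neighbors than elements. So every edge lies in a perfect matching, and
$s_{ij}=p_ia_{ij}q_j$ with positive $p_i,q_j$. Order the columns so that
$q_1\ge\cdots\ge q_n$, and let $k_0=\lceil\delta n/8\rceil$. Constants below
depend on $\delta$ and $\eta$.

For $k\ge k_0$, take $J=\{1,\ldots,k\}$. The rows in the definition have
$p_i\le C/(nq_k)$, so together they put mass at most $Cq_j/q_k$ on column $j$.
If $(1+\eta)k\ge n$, these are all the rows, and $q_n\ge cq_k$. Otherwise they
put mass at least $\eta k/2$ outside the first
$k'=\lfloor(1+\eta/2)k\rfloor$ columns, and so $q_{k'+1}\ge cq_k$. A bounded
number of such steps gives $q_n\ge cq_{k_0}$.

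At most $2k_0$ rows put more than half of their mass on the first $k_0$
columns. The other rows have $p_i\ge1/(2nq_{k_0})$, and at least $\delta n/2$
of them meet the first column. Hence $q_1\le4q_{k_0}/\delta$. All $q_j$ are
therefore comparable, and $s_{ij}\le q_j/\sum_la_{il}q_l\le C/n$.
\end{proof}

Tuples with $I\le Q_i\le KI$ can be treated similarly. By \cite{GS02}, any
positive definite tuple has a doubly stochastic scaling
$\tilde Q_i=c_iPQ_iP^T$, with $c_i>0$ and $P$ invertible. Replacing $L_i$ by
$\sqrt{c_i}PL_i$ does not change $(\det X)^2/D$. We have
$\tilde Q_i\le K(c_i/c_l)\tilde Q_l$ for all $i,l$, and taking traces shows
that all ratios $c_l/c_i$ are at most $K$. Averaging over $l$ gives
$\|\tilde Q_i\|\le K^2/n$, as was used in the introduction.

\section{The mean of the logarithm}

We now use the urn in the opposite direction: if little is lost in total, then
the steps must be small.

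\begin{proof}[Proof of Theorem \ref{t:iff}]
We may assume that $A=S$. Let $\eps=(n^{-1}\sum s_{ij}^2)^{1/3}$, which lies in
$[1/n,1]$. At most $\eps^{-2}\sum s_{ij}^2=\eps n$ rows have an entry larger
than $\eps$. So if $\eps\to0$, Theorem \ref{t:main} gives the convergence.

Conversely, assume convergence in probability. Theorem \ref{t:main} with
$\eps=1$ gives uniform integrability, so
$$
\mathcal L:=\log\per S-\ev\log(\det X)^2=o(n).
$$
This time, reveal at each stage the hidden row with the largest value of
$\tr\Sigma_i^2$, and call this value $V_m$. Given $\F_m$, the factor
$r=\xi_i^T\Sigma_i\xi_i$ has mean one and variance $2V_m$. By \eqref{e:qf} and
the Paley--Zygmund inequality, $(r-1)^2\ge V_m$ with probability at least $c$.
Since $r-1-\log r\ge c\min(1,(r-1)^2)$, we get
$\mathcal L\ge c\sum_m\ev V_m$. Hence for fixed $\delta\in(0,1)$ there is a
deterministic stage $m\ge(1-\delta)n$ with $\ev V_m=o(1)$.

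At this stage use Lemma \ref{l:jensen} with the coordinate bases, so that
$v_{ij}=\sqrt{s_{ij}}\,e_j$ and $\sigma_{ij}=(\Sigma_i)_{jj}\le\sqrt{V_m}$. Let
$Q_i'=\diag(\sigma_{i1},\ldots,\sigma_{in})$. Note that $\sigma_{ij}=0$ if
$s_{ij}=0$. The weights $w_{ij}=\sigma_{ij}/s_{ij}$ give
$$
D_m[Q_i']\ge M_m\exp\Big(\sum_{i,j}\sigma_{ij}\log\frac{\sigma_{ij}}{s_{ij}}\Big)
\ge M_m ,
$$
because relative entropy is nonnegative. The distribution $p$ in the proof of
that lemma is carried by injective maps, so $\sum_{i\in R_m}Q_i'\le I$. Now
give the hidden rows covariances $Q_i'$ and apply Lemma \ref{l:step} to each in
turn, with $T$ equal to $\delta I$ plus the sum of the remaining $Q_i'$. We get
$$
M_m\le D_m[Q_i']\le\vol_m^2\,(1+\delta)^m\exp\big(-m+m\sqrt{V_m}/\delta\big).
$$
Since $\ev|x_i|^2=1$, Hadamard's and Jensen's inequalities give
$\ev\log\vol_m^2\le0$. Therefore
$$
\ev\log(\det X)^2\le\ev\log M_m\le-(1-\delta)^2n+o(n).
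$$
As $\delta$ is arbitrary and $\mathcal L=o(n)$, we have
$\log\per S\le-n+o(n)$.

The inequality of \cite{Sch}, in the form due to Gurvits (see \cite{GS14}),
states that $\per S\ge\prod_{i,j}(1-s_{ij})^{1-s_{ij}}$ for doubly stochastic
$S$. Since $(1-s)\log(1-s)\ge-s+s^2/2$, it gives
$\log\per S\ge-n+\frac12\sum s_{ij}^2$. Thus $\sum s_{ij}^2=o(n)$.
\end{proof}

\section{Second moment of the estimator}

The variance bound uses only the process $Z$. It needs no density, so it also
applies to random signs.

\begin{proof}[Proof of Theorem \ref{t:mixed}(ii)]
Use the numbering of Lemma \ref{l:order}, and reveal row $m$ at stage $m$. By
\eqref{e:ratio},
$$
Z_{m-1}(T_{m-1})=Z_m(T_m)\,\frac{\xi_m^T\Lambda\xi_m}{\det(I+\Lambda)},
\qquad \|\Lambda\|\le\|Q_m\|/t_m .
$$
Let $w=\tr\Lambda$. By \eqref{e:qf}, the numerator has conditional second
moment at most $w^2+C\tr\Lambda^2$. If $\|\Lambda\|\le\lambda_m$, this is at
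most $(w+C\lambda_m)^2$, and we apply \eqref{e:scalar} with $b=C\lambda_m$.
Otherwise row $m$ is exceptional and $\lambda_m\ge1$, and we use
$\tr\Lambda^2\le w^2\le\det(I+\Lambda)^2$. In both cases
$$
\ev[Z_{m-1}(T_{m-1})^2\,|\,\F_m]\le Z_m(T_m)^2\,e^{-2+C\lambda_m}.
$$
Iterating, and using \eqref{e:sum} and $D\ge e^{-n}$, we conclude that
\[
\ev(\det X)^4\le\det(I+\Delta)^2e^{-2n+Ch}\le e^{(C+4)h}D^2 . \qedhere
\]
\end{proof}

\end{document}
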